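\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\Pr{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\eps{\varepsilon}
\newcommand\op{o_{\mathrm p}}
\newcommand\one{\mathbf 1}

\begin{document}
\title[Greedy independent sets with arbitrary degrees]
{The Jamming Constant of a Random Simple Graph with Arbitrary Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic size of the random greedy independent set in a uniformly random simple graph with prescribed degrees, assuming only that the average degree is $o(n)$. No weaker bound on the average degree gives a law of large numbers. The answer is the integral formula of Brightwell, Janson and Luczak, evaluated at a residual degree distribution which is computed from an explicit polynomial. In general it differs from the answer for the configuration model. For uniformly integrable degrees the two agree, which settles a problem of those authors.
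\end{abstract}

\maketitle

\section{Introduction}

This paper proves a law of large numbers, with a nearly explicit constant, for the greedy independent set in a random simple graph with given degrees. We impose no moment condition and no bound on the maximum degree, and the average degree may tend to infinity.

Our method is to delete $o(n)$ vertices of largest degree, which has little effect on the independent set, and to determine the degrees in the graph that remains. The configuration model can predict these degrees incorrectly. We obtain them from an inequality for polynomials with no zeros in a product of half-planes.

\medskip

The greedy algorithm scans the vertices of a graph in uniformly random order, and selects each vertex that has no previously selected neighbour. (In a multigraph, loops are ignored.) Let $S_\infty$ be the number of vertices selected. Let $d_1\ge\dots\ge d_n$ be a graphical sequence, depending on $n$, and put $m=\frac12\sum_i d_i$. We write $G=G(n,(d_i)_1^n)$ for a uniformly random simple graph with these degrees, $G^*(n,(d_i)_1^n)$ for the multigraph given by a uniform pairing of half-edges, and $n_k$ for the number of vertices of degree $k$.

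Let $p=(p_k)_0^\infty$ be non-negative, with $\sum_kp_k\le1$ and $\sum_kkp_k\le\lambda<\infty$. Define $\tau_\infty\in(0,\infty]$ and $J(p,\lambda)$ by
\begin{equation}\label{J}
\lambda\int_0^{\tau_\infty}\frac{e^{-2\sigma}\,d\sigma}{\sum_kkp_ke^{-k\sigma}}=1,
\quad
J(p,\lambda)=\lambda\int_0^{\tau_\infty}e^{-2\sigma}
\frac{\sum_kp_ke^{-k\sigma}}{\sum_kkp_ke^{-k\sigma}}\,d\sigma,
\end{equation}
with $J(p,\lambda)=p_0$ if $\sum_kkp_k=0$. We abbreviate $J(p,\sum_kkp_k)$ to $J(p)$.

Brightwell, Janson and Luczak \cite[Theorem 5.4]{BJL} proved that, if $n_k/n\to p_k$ for each $k$, with $p_0<1$, and $2m/n\to\lambda<\infty$, then
\begin{equation}\label{BJL}
S_\infty/n\to J(p,\lambda)\quad\text{in probability, for the multigraph }G^*(n,(d_i)_1^n).
\end{equation}
Their main theorem gives this limit for the simple graph when $\sum_id_i^2=O(n)$. They asked whether uniform integrability, that is, $\lambda=\sum_kkp_k$, is enough.

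We assume only that $m=o(n^2)$. Choose any positive integers $h=h(n)$ with
\begin{equation}\label{h}
h=o(n),\qquad d_{h+1}=o(h).
\end{equation}
Since $d_{h+1}\le2m/h$, one choice is $h=1+\lfloor(mn^2)^{1/4}\rfloor$. Call the vertices in $H=\{1,\dots,h\}$ \emph{hubs}, and put $L=\{h+1,\dots,n\}$. For $y\in(0,\infty)^H$ and $t>0$, let
\begin{equation}\label{F}
\begin{split}
P_k(y,t)&=[z^k]\,e^{tz}\prod_{a\in H}(1+y_az),\\
F(y,t)&=\prod_{a<b\le h}(1+y_ay_b)\prod_{i\in L}P_{d_i}(y,t).
\end{split}
\end{equation}
A sequence of pairs $(y,t)$ is \emph{balanced} if
\begin{equation}\label{bal}
\sum_{a\in H}\Bigl|y_a\frac{\partial\log F}{\partial y_a}-d_a\Bigr|=o(n)
\qquad\text{and}\qquad
t\sim1+\frac{\partial\log F}{\partial t}.
\end{equation}
The associated \emph{residual degree distribution} $p^{(n)}$ is defined by
\begin{equation}\label{res}
\sum_kp^{(n)}_ks^k=\frac1n\sum_{i\in L}\frac{P_{d_i}(y,st)}{P_{d_i}(y,t)}.
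\end{equation}

\begin{theorem}\label{Tmain}
Let $(d_i)_1^n$ be any graphical sequences with $m=o(n^2)$, and let $h$ satisfy \eqref{h}. Then balanced pairs exist. For every balanced choice, the greedy independent set in the simple graph $G(n,(d_i)_1^n)$ satisfies
\[
\frac{S_\infty}{n}-J\bigl(p^{(n)}\bigr)\to0\quad\text{in probability}.
\]
\end{theorem}

In particular, the jamming constant $\E S_\infty/n$ is $J(p^{(n)})+o(1)$. For uniformly integrable degrees the hubs meet only $o(n)$ edges, and we obtain a positive answer to the question of \cite{BJL}, for both of the theorems to which it refers.

\begin{theorem}\label{Tui}
Suppose that $n_k/n\to p_k$ for each $k$, and that $2m/n\to\lambda=\sum_kkp_k\in(0,\infty)$. Then, in $G(n,(d_i)_1^n)$, we have $S_\infty/n\to J(p)$ in probability, and the number $S_\infty(k)$ of selected vertices of degree $k$ satisfies
\[
\frac{S_\infty(k)}n\to\lambda\int_0^{\tau_\infty}e^{-2\sigma}
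\frac{p_ke^{-k\sigma}}{\sum_jjp_je^{-j\sigma}}\,d\sigma
\quad\text{in probability}.
\]
\end{theorem}

\begin{remark}
The hypothesis $m=o(n^2)$ cannot be replaced by $m\le\delta n^2$, for any fixed $\delta\in(0,1)$. Join each of $r=\lfloor\delta n\rfloor$ vertices to every other vertex, and add no further edges. This graph is the only one with its degrees, and $S_\infty$ equals $1$ with probability $r/n$ and $n-r$ otherwise.

For a completely arbitrary degree sequence, only the first few selections can cause such fluctuations. If the vertices still available after $j$ selections span $m_j$ edges, then the next selection removes at least $2m_j/n$ of these vertices on average. Hence $\E m_j\le n^2/(2j)$. The remaining graph is uniform given its vertices and degrees. So, if $j\to\infty$ however slowly, Theorem~\ref{Tmain} applied to those degrees gives $S_\infty$ up to $j+\op(n)$. We do not compute the resulting distribution in the dense case.
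\end{remark}

The greedy algorithm on random regular graphs was analysed by Wormald~\cite{W95}. General degrees were treated by Bermolen, Jonckheere and Moyal~\cite{BJM}, under a higher moment assumption, and in~\cite{BJL}. Krivelevich, M\'esz\'aros, Michaeli and Shikhelman~\cite{KMMS} gave a general approach through local limits. It needs a locally finite limit, and their concentration theorem needs the expected number of paths of each length from the root to be finite. For the branching process with degree law $p$, this is again a second moment condition. Janson's switching construction~\cite{Janson}, which transfers results from $G^*$ to $G$, also assumes a bounded second moment.

The equations \eqref{bal} are a variant of those for the maximum entropy model, or $\beta$-model, of Chatterjee, Diaconis and Sly~\cite{CDS} and Barvinok and Hartigan~\cite{BH}. In our variant the degrees in $L$ are kept exact. Mehrdad~\cite{Mehrdad} compares $G$ with the $\beta$-model for all degree sequences, up to a factor $\exp(O(n\log n\log(2+m/n)))$. For sparse graphs we need a factor $e^{o(n)}$, although only for certain statistics. Our use of switchings without a maximum degree condition is in the spirit of Joos, Perarnau, Rautenbach and Reed~\cite{JPRR}.

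\medskip

We illustrate Theorem~\ref{Tmain} by showing that $p$ and $\lambda$ do not determine the answer for simple graphs. Take $r$ vertices of degree $r$ and $r^2$ of degree~$1$, so that $p_1=1$ and $\lambda=2$. Let $h=r$, let all $y_a$ equal $y$, and put $t=r\sqrt\theta$. Then \eqref{bal} holds if
\[
\theta+y\sqrt\theta=1,\qquad \frac{y^2}{1+y^2}+y\sqrt\theta=1,
\]
which gives $\theta^2=(1-\theta)^3$. The residual distribution has limiting masses $1-\theta$ at $0$ and $\theta$ at $1$, so $S_\infty/n\to1-\theta/2=0.7849\ldots$. The multigraph limit \eqref{BJL} is $3/4$, while a star, which has the same $p$ and $\lambda$, gives~$1$. Example~\ref{Elarge} treats a case where every degree tends to infinity.

\medskip

In Section~\ref{Sfixed} we study the process on a fixed graph, and the function~$J$. Section~\ref{Sstable} contains the inequality for polynomials, and Section~\ref{Sres} applies it to the degrees of $G[L]$. In Section~\ref{Sproof} we prove Theorem~\ref{Tui}, and Theorem~\ref{Tmain} when $t^2=O(n)$. Section~\ref{Slarge} covers the remaining case.

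We write $N(v)$ for the set of neighbours of $v$ other than $v$, and put $N[v]=N(v)\cup\{v\}$ and $d(v,A)=|N(v)\cap A|$. The number of edges between disjoint sets $A,B$ is $e(A,B)$. The letters $c,C$ denote positive constants whose values may change, and w.h.p.\ means with probability tending to~$1$.

\section{The process and the jamming formula}\label{Sfixed}

Fix a graph with vertex set $V$. For $A\subseteq V$, let $f(A)$ be the expected size of the greedy independent set in the subgraph induced by $A$. Conditioning on the first vertex gives
\begin{equation}\label{rec}
\sum_{v\in A}\bigl(1+f(A\setminus N[v])-f(A)\bigr)=0.
\end{equation}
We run the algorithm in continuous time. Initially all vertices are \emph{empty}. Each empty vertex is selected at rate $1$, whereupon it and its neighbours cease to be empty. At time $s$, let $V_s$ be the set of empty vertices and $S_s$ the number of selected ones. Let $R_v$ be the time at which $v$ ceases to be empty. Its integrated hazard
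\[
\zeta_v=\int_0^{R_v}\bigl(1+d(v,V_s)\bigr)\,ds
\]
is exponential with mean $1$.

The bound $|U|$ in the next lemma is due to Censor-Hillel, Haramaty and Karnin~\cite{CHK}. Shaikh~\cite{Shaikh} gives an inductive proof, and uses it to bound the variance in triangle-free graphs. We also need the intermediate inequality.

\begin{lemma}\label{Ldel}
If $V$ is partitioned into $A$ and $U$, then
\[
|f(V)-f(A)|\le\E\sum_{u\in U}\int_0^{R_u}\bigl(1+d(u,A\cap V_s)\bigr)\,ds\le|U|.
\]
\end{lemma}

\begin{proof}
The second inequality follows from $\E\zeta_u=1$. For the first, use induction on $|V|$, and assume $U\ne\emptyset$. The process $S_s+f(A\cap V_s)$ starts at $f(A)$ and ends at $S_\infty$. By \eqref{rec}, selections in $A$ contribute zero to its drift. An empty $u\in U$ contributes $1+f((A\cap V_s)\setminus N(u))-f(A\cap V_s)$. By induction, this has absolute value at most $1+d(u,A\cap V_s)$.
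\end{proof}

\begin{lemma}\label{Lvar}
For a fixed graph with $m$ edges, $\Var S_\infty\le18m$.
\end{lemma}

\begin{proof}
By \eqref{rec}, $S_s+f(V_s)$ is a martingale. Selecting a vertex with $k$ empty neighbours changes it by $0$ if $k=0$, and otherwise by at most $k+2\le3k$, by Lemma~\ref{Ldel}. Hence
\[
\Var S_\infty\le9\E\int_0^\infty\sum_{v\in V_s}d(v,V_s)^2\,ds.
\]
Selecting $v$ destroys at least $\frac12\sum_{u\in N(v)\cap V_s}d(u,V_s)$ edges inside $V_s$. So edges are destroyed at rate at least $\frac12\sum_{u\in V_s}d(u,V_s)^2$, and the expected integral is at most $2m$.
\end{proof}

\begin{lemma}\label{LJ}
Let $p^{(n)}$ be any subprobability distributions on $\{0,1,\dots\}$, with $\lambda_n=\sum_kkp_k^{(n)}<\infty$.
\begin{enumerate}
\item[(a)] If $p^{(n)}\to p$ pointwise and $\lambda_n\to\lambda<\infty$, then $J(p^{(n)})\to J(p,\lambda)$.
\item[(b)] If $\lambda_n\to\infty$ and $\sum_kp^{(n)}_ke^{-ks/\sqrt{\lambda_n}}\to g(s)$ for all $s>0$, then $J(p^{(n)})\to J_0(g)$. Here $J_0(g)=g$ if $g$ is constant, and otherwise
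\[
J_0(g)=\int_0^1g(\tau(u))\,du,\qquad\text{where}\quad\int_0^{\tau(u)}\frac{ds}{|g'(s)|}=u.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), put $g_n(s)=\sum_kp_k^{(n)}e^{-ks}$ and $w_n(s)=\lambda_ne^{-2s}$. In (b), let $g_n$ be the sum in the statement and $w_n(s)=e^{-2s/\sqrt{\lambda_n}}$. In either case write $g=\lim g_n$. For $\lambda_n>0$, a change of variables in \eqref{J} gives
\[
J(p^{(n)})=\int_0^1g_n(\tau_n(u))\,du,\qquad\int_0^{\tau_n(u)}\frac{w_n(s)}{|g_n'(s)|}\,ds=u.
\]
In particular $p_0^{(n)}\le J(p^{(n)})\le\sum_kp_k^{(n)}$. By tightness, this proves (a) when $g$ is constant.

The function $g$ is completely monotone, and $g_n'\to g'$ on $(0,\infty)$ by convexity. Suppose that $g$ is not constant, so that $g'<0$. Since $1/|g_n'|$ is increasing, dominated convergence shows that $\tau_n(u)$ tends to the solution of the limiting equation for every $u\in(0,1)$. Both assertions follow.

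Finally, if $g$ is constant in (b), then $g_n'\to0$, so $\tau_n=\tau_n(u)\to0$. Since $u\le\tau_n/|g_n'(\tau_n)|$, we get $0\le g_n(\tau_n)-g_n(1)\le|g_n'(\tau_n)|\le\tau_n/u\to0$.
\end{proof}

\section{Stable polynomials}\label{Sstable}

A polynomial with non-negative coefficients is (Hurwitz) \emph{stable} if it does not vanish when all its variables have positive real part. We use the following standard facts~\cite{COSW}. Elementary symmetric polynomials, $1+y_ay_b$, and products of stable polynomials are stable. Each of the following operations takes stable polynomials to stable polynomials or to zero: differentiation, identification of variables, setting a variable to a non-negative constant, passing to a locally uniform limit, and the inversion $F\mapsto y^NF(1/y)$ in a variable of degree at most $N$. In particular, so does taking the coefficient of $y^k$.

In this section $F$ is a general stable polynomial, and all constants are absolute. Exponentials and logarithms of vectors are taken coordinatewise. The use of the Schwarz lemma to bound correlations, as in the next proof, comes from Alimohammadi, Anari, Shiragur and Vuong~\cite{AASV}.

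\begin{lemma}\label{Ldd}
The second derivatives of the convex function $\Phi(u)=\log F(e^u)$ satisfy $\sum_{b\ne a}|\Phi_{ab}|\le\Phi_{aa}$ for every $a$.
\end{lemma}

\begin{proof}
We may assume that $F$ depends on $y_a$. Factorising in $y_a$ shows that $\rho=\partial_aF/F$ has non-negative real part on the product of right half-planes. It is positive at positive points, so its real part is positive throughout, by the minimum principle. For any vector $v$ of signs, $z\mapsto\log\rho(e^{u+zv})$ therefore maps the strip $|\operatorname{Im}z|<\pi/2$ to itself, and is real at $0$. By the Schwarz--Pick lemma, its derivative at $0$ has modulus at most~$1$. Since $\log\rho(e^u)=\log\Phi_a-u_a$, we obtain
\[
\sum_{b\ne a}|\Phi_{ab}|\le\Phi_a-|\Phi_{aa}-\Phi_a|\le\Phi_{aa}.\qedhere
\]
\end{proof}

Following Gurvits~\cite{Gurvits}, we compare a coefficient with an infimum, one variable at a time. For Hurwitz stable polynomials their ratio can be arbitrarily small: consider the middle coefficient of $1+\eps y+y^2$. We show that the ratio nevertheless varies slowly with the other variables.

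\begin{lemma}\label{Lone}
Let $F(y,z)=\sum_lF_l(z)y^l$ be stable, where $y$ is a single variable, and suppose $F_k\not\equiv0$. Put
\[
\psi(v)=\log F_k(e^v)-\inf_{u\in\mathbb R}\bigl(\log F(e^u,e^v)-ku\bigr).
\]
If $\|v-\tilde v\|_\infty\le\Lambda$, then $|\psi(v)-\psi(\tilde v)|\le C(1+\Lambda)$.
\end{lemma}

\begin{proof}
Let $l<l'$ be consecutive members of the support $\{l:F_l\not\equiv0\}$. Differentiating, inverting and differentiating again produces a stable polynomial $cF_ly^{l'-l}+c'F_{l'}$, with $c,c'>0$. Lemma~\ref{Ldd} for its variable $y$ says that the gradient of $\log(F_l/F_{l'})(e^v)$ has $\ell_1$-norm at most $l'-l$. Thus
\begin{equation}\label{lip}
l\mapsto\log\bigl(F_l(e^{\tilde v})/F_l(e^v)\bigr)\quad\text{is $\Lambda$-Lipschitz on the support.}
\end{equation}

If $k$ is an extreme point of the support, then $\psi=0$. Otherwise, let $\mu(u)$ be the mean of the law proportional to $F_l(e^v)e^{lu}$. Choose $u_0$ with $\mu(u_0)=k$, and let $D$ have the corresponding law, with variance $\sigma^2=\mu'(u_0)$. Then $e^{\psi(v)}=\Pr(D=k)$. We use tildes for the same objects at $\tilde v$.

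A stable polynomial in one variable is a product of linear and quadratic factors with non-negative coefficients. So each of these laws is that of a sum of independent variables with values in $\{0,1,2\}$. This gives $|\mu''|\le2\mu'$ and $|\E e^{i\theta D}|\le\exp(-\frac12\sigma^2\sin^2\theta)$. It follows that, for an absolute constant $C_0$,
\begin{equation}\label{llt}
\frac c{1+\sigma}\le\Pr(|D-k|\le C_0)\le\frac C{1+\sigma}.
\end{equation}
Indeed, the upper bound follows by Fourier inversion. As $\sigma\to\infty$, the central limit theorem and dominated convergence give, uniformly,
\[
\Pr(|D-k|\le1)\ge\frac1{2\pi}\int_{-\pi}^\pi\cos^2(\theta/2)\E e^{i\theta(D-k)}\,d\theta\sim\frac1{\sigma\sqrt{2\pi}},
\]
and for bounded $\sigma$ the lower bound follows from Chebyshev's inequality.

By \eqref{lip} and monotonicity of likelihood ratios, $\mu(u-\Lambda)\le\tilde\mu(u)\le\mu(u+\Lambda)$. Hence $|u_0-\tilde u_0|\le\Lambda$, and
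\[
c\sigma^2\le\mu(u_0+1)-k\le\tilde\mu(\tilde u_0+2\Lambda+1)-k\le e^{4\Lambda+2}\tilde\sigma^2.
\]
Combining these two facts with \eqref{lip} and \eqref{llt},
\[
\begin{split}
\frac1{\Pr(D=k)}&\le C(1+\sigma)\frac{\Pr(|D-k|\le C_0)}{\Pr(D=k)}\\
&\le e^{C(1+\Lambda)}(1+\tilde\sigma)\frac{\Pr(|\tilde D-k|\le C_0)}{\Pr(\tilde D=k)}
\le\frac{e^{C(1+\Lambda)}}{\Pr(\tilde D=k)}.
\end{split}
\]
Now interchange $v$ and $\tilde v$.
\end{proof}

\begin{lemma}\label{Lharn}
Let $F(y_1,\dots,y_h,z)$ be stable, and suppose that $Z(z)=[y_1^{d_1}\cdots y_h^{d_h}]F$ is not identically zero. For positive vectors $y,z,z'$ with $\|\log z'-\log z\|_\infty\le\Lambda$,
\[
\frac{Z(z')}{Z(z)}\le\frac{F(y,z')}{F(y,z)}
\exp\Bigl(C(1+\Lambda)h+\Lambda\sum_{a=1}^h\bigl|y_a\partial_a\log F(y,z)-d_a\bigr|\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\Psi(u,v)=\log F(e^u,e^v)-\sum_ad_au_a$. Extract the coefficients of $y_1,\dots,y_h$ in turn, and let $\psi_j(u_{j+1},\dots,u_h,v)$ be the function in Lemma~\ref{Lone} at step $j$. With $\psi=\sum_j\psi_j$, successive substitution gives
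\begin{equation}\label{nest}
\log Z(e^v)=\inf_u\,(\Psi+\psi)(u,v).
\end{equation}

Let $u^0,v,v'$ be the logarithms of $y,z,z'$, and take any $u$. Write $(u^0,v')-(u,v)=w+r$, where $w$ is obtained by truncating each coordinate to $[-\Lambda,\Lambda]$. Then $w=(\bar w,v'-v)$ for some $\bar w$. If $r_a\ne0$, then $w_a=\Lambda\operatorname{sign}r_a$. Hence Lemma~\ref{Ldd} gives $\sum_{a,b}r_a\Psi_{ab}w_b\ge0$ everywhere. Integrating over the parallelogram at $(u,v)$ spanned by $w$ and $r$,
\[
\Psi(u+\bar w,v')-\Psi(u,v)\le\Psi(u^0,v')-\Psi(u^0-\bar w,v).
\]
By convexity, the right side is at most
\[
\Psi(u^0,v')-\Psi(u^0,v)+\Lambda\|\nabla_u\Psi(u^0,v)\|_1.
\]
Also $\psi(u+\bar w,v')-\psi(u,v)\le C(1+\Lambda)h$, by Lemma~\ref{Lone}. Add these inequalities and use \eqref{nest}.
\end{proof}

\section{Residual degrees}\label{Sres}

We return to $G$ and the polynomials \eqref{F}. In this section we do not assume \eqref{h} or \eqref{bal}. For $i\in L$, let $X_i$ be the degree of $i$ in $G[L]$, and put
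\[
M=\frac12\sum_{i\in L}X_i,\qquad \hat p_k=\frac1n\#\{i\in L:X_i=k\},\qquad\eta=\frac{d_{h+1}}h.
\]
Given $(y,t)$, put
\[
x_i=\frac{P_{d_i-1}(y,t)}{P_{d_i}(y,t)},\qquad T=\sum_{i\in L}x_i,\qquad
\Delta=\sum_{a\in H}|y_a\partial_a\log F-d_a|.
\]
Since $\partial_tP_k=P_{k-1}$, we have $T=\partial_t\log F$. Let $\xi_i$ have probability generating function $P_{d_i}(y,st)/P_{d_i}(y,t)$. The sequence $(P_k)$ is a convolution of log-concave sequences, so it is log-concave. Thus $\log P_k$ is concave in $t$, and
\begin{equation}\label{xi}
\E\xi_i=tx_i\le d_i,\qquad\Var\xi_i\le tx_i,\qquad\E s^{\xi_i}\le e^{tx_i(s-1)}\quad(s>0).
\end{equation}

\begin{lemma}\label{Lexist}
For every $h\le n$ there is a pair $(y,t)$ with $\Delta\le1$ and $t=1+T$, such that $y_a\ge y_b$ whenever $d_a\ge d_b$.
\end{lemma}

\begin{proof}
Since the degrees are graphical, $\prod_ay_a^{d_a}$ has a positive coefficient in $F$. So $\Psi_t(u)=\log F(e^u,t)-\sum_ad_au_a$ is bounded below, uniformly for $t\in[1,2m+2]$. Let $u(t)$ be the unique minimiser of $\Psi_t(u)+\eps\|u\|_2^2$. It is continuous in $t$. It is ordered as required, since exchanging two wrongly ordered coordinates would not increase the function. As $\eps\|u(t)\|_2^2$ is bounded, $\nabla\Psi_t(u(t))=-2\eps u(t)$ tends to $0$ uniformly in $t$ as $\eps\to0$. Fix $\eps$ so that $y=e^{u(t)}$ has $\Delta\le1$ for all these $t$. Since $0\le T\le2m/t$, the intermediate value theorem gives a solution of $t=1+T$.
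\end{proof}

Next we show that allowing loops and multiple edges inside $L$ has a small cost. Given $M_0$, let $\Omega$ be the set of pairings of all $2m$ half-edges that have at most $M_0$ edges inside $L$, and no loop or multiple edge at a hub. Let $\Omega_0$ consist of the simple ones.

\begin{lemma}\label{Lswitch}
If $\eta\le1/2$, then $|\Omega|\le e^{2\eta(2M_0+n)}|\Omega_0|$.
\end{lemma}

\begin{proof}
Let $\Omega_r$ be the set of pairings in $\Omega$ whose underlying simple graph has $m-r$ edges. For $i\in L$ and $a\in H$ we have $|N(i)|\le d_i\le d_a=|N(a)|$, so
\begin{equation}\label{dom}
|N(i)\setminus N[a]|\le|N(a)\setminus N[i]|,
\end{equation}
with strict inequality if there is a loop or multiple edge at $i$.

Take a pairing in $\Omega_r$, $r\ge1$. Choose an edge $ij$ that is a loop or is parallel to another edge, in at least $r$ ways. Choose a hub $a$ not adjacent to $j$, in at least $h/2$ ways. Choose one of the $\beta\ge1$ vertices $k\in N(a)\setminus N[i]$, and replace $ij,ak$ by $ik,aj$. Both new edges are simple, and the number of edges inside $L$ does not increase. So the result lies in $\Omega_{r-1}$. Give this switching weight $1/\beta$. The total weight leaving each pairing is at least $rh/2$.

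Now fix the resulting pairing. In it, $j\in N[i]\cap L$ and $a\in N(j)$, so there are at most $(2M_0+n)d_{h+1}$ possible triples $(i,j,a)$. For each triple, $|N(a)\setminus N[i]|=\beta-1$ and $k\in N(i)\setminus N[a]$. By \eqref{dom}, the triple contributes weight at most~$1$. Hence $r|\Omega_r|\le2\eta(2M_0+n)|\Omega_{r-1}|$. Iterate, and sum over $r$.
\end{proof}

From now on $f$ refers to the random graph $G$. Let $f^*(X)$ be the expected size of the greedy independent set in the configuration model on $L$ with degrees $X=(X_i)$.

\begin{lemma}\label{Ltransfer}
Fix $K,\eps>0$. If $\eta$ is small enough and $n$ large enough, in terms of $K$ and $\eps$ only, then with probability at least $1-\eps$ either $M>Kn$ or
\[
|f(L)-f^*(X)|\le\eps n\qquad\text{and}\qquad|f^*(X)-nJ(\hat p)|\le\eps n.
\]
\end{lemma}

\begin{proof}
Take $M_0=Kn$. In a uniform element of $\Omega$, given the pairs that meet $H$, the multigraph on $L$ is a configuration model. Switching two pairs changes only edges at two vertices, so it changes $f(L)$ by at most $4$, by Lemma~\ref{Ldel}. Azuma's inequality for pairings (see the proof of \cite[Theorem 2.19]{W99}) bounds the conditional probability of $|f(L)-f^*(X)|>\eps n$ by $2e^{-c\eps^2n/K}$. By Lemma~\ref{Lswitch}, passing to $G$ multiplies this by at most $e^{2\eta(2K+1)n}$.

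The second inequality holds for every $X$ with $M\le Kn$, once $n$ is large. To see this, pass to a subsequence on which $|L|/n$, $M/n$ and all $\hat p_k$ converge. If only $o(n)$ of the $X_i$ are non-zero, both terms are $|L|+o(n)$. Otherwise use \eqref{BJL}, Lemma~\ref{LJ}(a) and the identity $J(cp,c\lambda)=cJ(p,\lambda)$.
\end{proof}

It remains to find $X$. For $\mathbf k=(k_i)_{i\in L}$, let $B(\mathbf k)$ be the number of simple graphs with no edge inside $L$, degree $d_a$ at each $a\in H$, and degree $d_i-k_i$ at each $i\in L$. Give each factor $P_{d_i}$ of $F$ its own variable $t_i$. Then
\[
[y_1^{d_1}\cdots y_h^{d_h}]F=\sum_{\mathbf k}B(\mathbf k)\prod_{i\in L}\frac{t_i^{k_i}}{k_i!}.
\]
This version of $F$ is stable, because replacing $e^{t_iz}$ by $(1+t_iz/N)^N$ exhibits $P_{d_i}$ as a limit of elementary symmetric polynomials. Let $\Pr_*$ be the law under which $X=\mathbf k$ has probability proportional to $B(\mathbf k)\prod_it^{k_i}/k_i!$. The sum $2M=\sum_iX_i$ is even under this law too. Put
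\[
\Gamma=h+\Delta+|tT-t^2|+\eta(t^2+n)+\log n.
\]
Lemma~\ref{Lharn} and \eqref{xi} give, whenever all $|\theta_i|\le\Lambda$,
\begin{equation}\label{mgf}
\E_*\exp\Bigl(\sum_i\theta_iX_i\Bigr)\le\exp\Bigl(\sum_itx_i(e^{\theta_i}-1)+C(1+\Lambda)\Gamma\Bigr).
\end{equation}

\begin{lemma}\label{LM}
\begin{enumerate}
\item[(a)] If $t^2+\Gamma=o(n)$ and $T\le2t$, then $M=\op(n)$ in $G$.
\item[(b)] If $\Gamma=o(t^2)$, then $2M/t^2\to1$ in probability in $G$. Moreover, for large $n$ and every set $\mathcal A$,
\begin{equation}\label{holder}
\Pr(X\in\mathcal A)\le e^{C\Gamma}\Pr_*(X\in\mathcal A)^{1/3}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\Gamma=o(t^2+n)$, and so $\eta\to0$. Take $M_0=2(t^2+n)$. By \eqref{mgf} with $\theta_i=1$, we have $\Pr_*(M\le M_0)\ge1/2$ for large $n$.

Let $\sum_ik_i=2\ell=rt^2$. The number of pairings with $X=\mathbf k$ and no loop or multiple edge at a hub is $B(\mathbf k)(2\ell-1)!!\prod_vd_v!/\prod_ik_i!$. By Stirling's formula, $(2\ell-1)!!$ lies between $(2\ell/e)^\ell$ and $\sqrt2(2\ell/e)^\ell$. So, within a factor $\sqrt2$, this number is proportional to
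\[
e^{t^2I(r)/2}\Pr_*(X=\mathbf k),\qquad\text{where } I(r)=r\log r-r+1\ge0.
\]
Bounding the number of simple pairings from below by Lemma~\ref{Lswitch}, we get
\begin{equation}\label{compare}
\Pr(X=\mathbf k)\le e^{C\Gamma+t^2I(r)/2}\Pr_*(X=\mathbf k).
\end{equation}
By \eqref{mgf}, for every $s>0$,
\begin{equation}\label{tail}
\Pr_*(M=\ell)\le\exp\bigl(tT(s-1)-rt^2\log s+C\Gamma(1+|\log s|)\bigr).
\end{equation}

In (a), let $\ell\ge\eps n$, so that $r\to\infty$, and take $s=r$. Then \eqref{compare} and \eqref{tail} give $\Pr(M=\ell)\le\exp(-\ell\log r+4\ell+o(n)\log r)\le e^{-\ell}$. Sum over~$\ell$.

In (b), take $s=\max(r,1/100)$. The exponent in \eqref{tail} is at most $-t^2I(s)+C\Gamma(1+s)$. Since $I(s)\ge0.9I(r)$ and $1+s\le C(1+I(r))$, we obtain
\[
\Pr_*(M=\ell)\le\exp\bigl(-0.8\,t^2I(r)+C\Gamma\bigr).
\]
There are at most $n^2$ values of $\ell$. With \eqref{compare}, this shows that $2M/t^2\to1$ in probability. It also gives $\E_*\exp(\frac34t^2I(2M/t^2))\le e^{C\Gamma}$, so \eqref{holder} follows from \eqref{compare} and H\"older's inequality.
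\end{proof}

\begin{lemma}\label{Lemp}
If $t^2/n\to\lambda\in(0,\infty)$ and $\Gamma=o(n)$, then $\hat p_k-p_k^{(n)}\to0$ in probability for every $k$, where $p^{(n)}$ is given by \eqref{res}.
\end{lemma}

\begin{proof}
Both distributions have total mass $|L|/n$, and the $p^{(n)}$ are tight since $tT=O(n)$. So it suffices to show that $\hat p_k\le p_k^{(n)}+2\eps$ w.h.p., for fixed $k$ and $\eps>0$.

Replace the factor $P_{d_i}$ in $F$ by the stable polynomial
\[
F_i=[z^{d_i}]\,(1+w_iz)^ke^{t_iz}\prod_{a\in H}(1+y_az).
\]
Setting $(t_i,w_i)=(st,\omega t)$ multiplies the weight of $X_i=j$ by
\[
\gamma_{s,\omega}(j)=\sum_{l\le\min(j,k)}\binom kl\frac{j!}{(j-l)!}\,\omega^ls^{j-l}.
\]
Fix $\omega$ large and then $s$ small. Then $\gamma=\gamma_{s,\omega}/(k!\,\omega^k)$ satisfies
\begin{equation}\label{peak}
\one\{j=k\}\le\gamma(j)\le\one\{j=k\}+\eps\qquad\text{for all }j.
\end{equation}

Put $\alpha=\Gamma/n$, and let $z$ be the point with $(t_i,w_i)=(t,\alpha t)$ for all $i$. Since $1\le\gamma_{1,\alpha}(j)\le(1+k\alpha)^j$, \eqref{mgf} gives $\E_*\prod_i\gamma_{1,\alpha}(X_i)=e^{o(n)}$. We also need the value of $\Delta$ at $z$. By Lemma~\ref{Ldd}, raising $w_i$ from $0$ to $\alpha t$ changes the vector $(y_a\partial_a\log F_i)_a$, in $\ell_1$-norm, by at most the final value of $\partial\log F_i/\partial\log w_i$. By convexity and \eqref{xi}, that value is at most $\log\E\gamma_{1,e\alpha}(\xi_i)\le ek\alpha tx_i$. So the value of $\Delta$ at $z$ is $O(\Gamma)$.

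For $R\subseteq L$, obtain $z'$ from $z$ by setting $(t_i,w_i)=(st,\omega t)$ for $i\in R$. Apply Lemma~\ref{Lharn} with $\Lambda=\log(1/\alpha)+O(1)$, noting that $\Lambda\Gamma=o(n)$. Using $\gamma_{1,\alpha}\ge1$, we find that
\[
\E_*\prod_{i\in R}\gamma(X_i)\le e^{o(n)}\prod_{i\in R}\E\gamma(\xi_i),
\]
uniformly in $R$. Multiply by $\delta^{|R|}$, sum over $R$, and use \eqref{peak}:
\[
\E_*(1+\delta)^{n\hat p_k}\le\exp\bigl(\delta n(p_k^{(n)}+\eps)+o(n)\bigr).
\]
For a small fixed $\delta>0$, Markov's inequality gives $\Pr_*(\hat p_k>p_k^{(n)}+2\eps)\le e^{-cn}$. Now use \eqref{holder}.
\end{proof}

\section{Analysis: proofs of Theorems~\ref{Tmain} and~\ref{Tui}}\label{Sproof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Balanced pairs exist by Lemma~\ref{Lexist}. Let $V=H\cup L$. By Lemma~\ref{Lvar}, applied conditionally on $G$, we have $S_\infty=f(V)+\op(n)$. So we must show that
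\begin{equation}\label{goal}
f(V)/n-J(p^{(n)})\to0\quad\text{in probability}.
\end{equation}
Passing to subsequences, we may assume that $t^2/n\to\lambda\in[0,\infty]$. If $\lambda<\infty$, then \eqref{h} and \eqref{bal} give $\Gamma=o(n)$ and $\sum_kkp_k^{(n)}=tT/n\to\lambda$. Also $|f(V)-f(L)|\le h=o(n)$, by Lemma~\ref{Ldel}.

If $\lambda=0$, then $p_0^{(n)}\to1$, so $J(p^{(n)})\to1$. By Lemma~\ref{LM}(a), $f(L)\ge|L|-2M=n-\op(n)$, and \eqref{goal} follows.

If $0<\lambda<\infty$, we may also assume that $p^{(n)}\to p$. By Lemmas \ref{LM}(b) and~\ref{Lemp}, $2M/n\to\lambda$ and $\hat p\to p$ in probability. By Lemma~\ref{LJ}(a), both $J(\hat p)$ and $J(p^{(n)})$ tend to $J(p,\lambda)$. Lemma~\ref{Ltransfer} now gives \eqref{goal}.

The case $\lambda=\infty$ is proved in Section~\ref{Slarge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tui}]
Take $h=\lceil n^{2/3}\rceil$, so that \eqref{h} holds. Uniform integrability gives $\sum_{a\in H}d_a=o(n)$. Hence every possible $X$ has $\sum_{i\in L}|X_i-d_i|=o(n)$, and has the same limits $p$ and $\lambda$ as $(d_i)$. By Lemmas \ref{Ldel}, \ref{Lvar} and~\ref{Ltransfer}, $S_\infty=f^*(X)+\op(n)$, and \eqref{BJL} gives the first assertion.

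Lemmas \ref{Ldel} and~\ref{Lvar}, and the first inequality in Lemma~\ref{Ltransfer}, hold with the same proofs if we count only the selected vertices in a prescribed set: replace the $1$ in \eqref{rec} by the indicator of that set. Apply them to $\{i:d_i=k\}$, which differs from $\{i\in L:X_i=k\}$ in $o(n)$ vertices. The second assertion then follows from the same statement for the configuration model, which is \cite[Theorem 1.2]{BJL}.
\end{proof}

\section{Large residual degrees}\label{Slarge}

Here we prove \eqref{goal} when $t^2/n\to\infty$, so that $T\sim t$. The graph $G[L]$ now has too many edges for Lemma~\ref{Ltransfer}. We pass to a smaller set $L'$, and show that the vertices outside it have little effect, even if there are linearly many of them.

Write $q(r)=r/(1+r)$. For any $h$ and $(y,t)$, put $\kappa(z)=tz+\sum_{a\in H}q(y_az)$.

\begin{lemma}\label{Lrow}
For each $i\in L$,
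\[
d_i-1\le\kappa(x_i)\le d_i,\qquad\sum_{a\in H}\bigl|y_a\partial_a\log P_{d_i}-q(y_ax_i)\bigr|\le1.
\]
\end{lemma}

\begin{proof}
We may assume $k=d_i\ge1$. Put $\pi_a(k)=y_a\partial_a\log P_k$, and write $P_j=Q_j+y_aQ_{j-1}$ with $Q_j$ independent of $y_a$. Then $\pi_a(k)=q(y_aQ_{k-1}/Q_k)$. By log-concavity, $Q_{k-2}/Q_{k-1}\le x_i\le Q_{k-1}/Q_k$, so $\pi_a(k-1)\le q(y_ax_i)\le\pi_a(k)$. Also $P_{k-2}/P_{k-1}\le x_i$. Both claims follow from Euler's identity $\sum_a\pi_a(j)+tP_{j-1}/P_j=j$ for $j=k-1$ and $j=k$.
\end{proof}

Lemma~\ref{Lexist} with $h=n$ gives $\beta$-model weights $b_1\ge\dots\ge b_n>0$, with
\begin{equation}\label{beta}
\sum_u\Bigl|\sum_{v\ne u}q(b_ub_v)-d_u\Bigr|\le1.
\end{equation}
Since $hq(b_{h+1}^2)\le d_{h+1}+1=o(h)$, we have $b_{h+1}\to0$. By Helly's theorem we may assume that
\begin{equation}\label{g}
\frac1n\sum_ve^{-s\sqrt n\,b_v}\to g(s)\qquad(s>0).
\end{equation}
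We show that $J(p^{(n)})$ and $f(V)/n$ both tend to $J_0(g)$.

\begin{lemma}\label{Lbeta}
We have $\sum_{i\in L}b_i\sim t$ and $J(p^{(n)})\to J_0(g)$.
\end{lemma}

\begin{proof}
Put $T_b=\sum_{i\in L}b_i$, and $x_a=y_a$ for $a\in H$. Let $\sum'_v$ denote a sum over those $v\ne u$ with $\{u,v\}\not\subseteq L$. By \eqref{bal} and Lemma~\ref{Lrow},
\begin{equation}\label{rows}
\sum_u\Bigl|{\sum_v}'q(x_ux_v)+\one\{u\in L\}\,tx_u-d_u\Bigr|=O(n).
\end{equation}
Fix $\eps\ge0$. Let $\chi_u$ be $1$ if $x_u>e^\eps b_u$, $-1$ if $x_u<e^{-\eps}b_u$, and $0$ otherwise. Then $(\chi_u+\chi_v)(x_ux_v-b_ub_v)\ge0$ for all $u,v$. Subtract the expression for $u$ in \eqref{beta} from that in \eqref{rows}, multiply by $\chi_u$, and sum. Each pair not contained in $L$ makes a non-negative contribution. Since $b_{h+1}\to0$, we are left with
\begin{equation}\label{chi}
\sum_{i\in L}\chi_i\bigl(tx_i-(1+o(1))T_bb_i\bigr)\le Cn,
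\end{equation}
where the $o(1)$ is uniform in $i$.

First take $\eps=0$. Then \eqref{chi} gives
\[
\frac12\sum_{i,j\in L}(\chi_i+\chi_j)(x_ix_j-b_ib_j)=o(T^2+T_b^2).
\]
An ordered pair with $\chi_i=\chi_j\ne0$ contributes at least $|x_i-b_i||x_j-b_j|$, so the left side is at least $(T-T_b)^2$. Hence $T_b\sim T\sim t$.

Now take $\eps>0$. For large $n$, each term of \eqref{chi} with $\chi_i\ne0$ is at least $\frac12t|x_i-b_i|$. So the sum of these $|x_i-b_i|$ is $O(n/t)=o(\sqrt n)$. As $\eps$ is arbitrary, $n^{-1}\sum_{i\in L}e^{-s\sqrt n\,x_i}\to g(s)$.

Finally, let $\lambda_n=tT/n\to\infty$. By \eqref{xi}, $\xi_i/\sqrt{\lambda_n}$ has mean $(1+o(1))\sqrt n\,x_i$, and variance at most $\lambda_n^{-1/2}$ times its mean. By Chebyshev's inequality, $\E e^{-s\xi_i/\sqrt{\lambda_n}}-e^{-s\sqrt n\,x_i}\to0$ uniformly in $i$. Apply Lemma~\ref{LJ}(b).
\end{proof}

For an integer $K$, let $L_K$ be the longest final segment of $\{1,\dots,n\}$ on which the $b_i$ sum to at most $K\sqrt n$. For fixed $K$ and large $n$, Lemma~\ref{Lbeta} shows that $L_K\subset L$ and that this sum is $K\sqrt n+o(1)$. Every $v\notin L_K$ has $\sqrt n\,b_v>K$.

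We may assume that $|L_K|/n$ converges for each $K$; the limits are increasing and bounded. Now let $K=K(n)\to\infty$ so slowly that the preceding statements about $L_K$ hold for both $K$ and $K^2$, that
\[
|L_{K^2}\setminus L_K|=o(n),\qquad K^4(\eta+b_{h+1}^2)\to0,
\]
and that Lemma~\ref{Ltransfer} applies with $K^4$ in place of $K$ and $\eps=1/K$. Put
\[
A=L_K,\qquad L'=L_{K^2},\qquad U=V\setminus L',\qquad t'=\sum_{i\in L'}b_i\sim K^2\sqrt n.
\]
From now on $X$, $M$ and $\hat p$ refer to $G[L']$.

\begin{lemma}\label{Lsmall}
We have $f(L')/n\to J_0(g)$ and $2M/(K^4n)\to1$ in probability. Moreover, w.h.p.,
\begin{equation}\label{conc}
\sum_{i\in A}|X_i-t'b_i|\le CK^{3/2}n.
\end{equation}
\end{lemma}

\begin{proof}
Apply Section~\ref{Sres} with hub set $U$ and the pair $((b_u)_{u\in U},t')$, marking the corresponding quantities by primes. Then $\eta'\le\eta$. By \eqref{beta} and $0\le r-q(r)\le r^2$,
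\[
\sum_{i\in L'}|\kappa'(b_i)-d_i|\le1+b_{h+1}^2(n+t'^2)=O(n).
\]
Lemma~\ref{Lrow} gives $\sum_i|\kappa'(b_i)-\kappa'(x_i')|=O(n)$. Every term in $\kappa'$ is increasing, so
\[
\sum_{i\in L'}\Bigl(t'|b_i-x_i'|+\sum_{u\in U}|q(b_ub_i)-q(b_ux_i')|\Bigr)=O(n).
\]
By Lemma~\ref{Lrow} and \eqref{beta} again, $\Delta'+|t'T'-t'^2|=O(n)$. Hence $\Gamma'=O(n)=o(t'^2)$, and Lemma~\ref{LM}(b) gives the assertion about $M$.

Note that $\sum_{i\in A}t'b_i\sim K^3n$. Use \eqref{mgf} with $\theta_i=\pm K^{-3/2}$ on $A$ and $\theta_i=0$ elsewhere, and sum over the choices of signs. This gives
\[
\E_*\exp\Bigl(K^{-3/2}\sum_{i\in A}|X_i-t'b_i|\Bigr)\le e^{O(n)}.
\]
So \eqref{conc} follows from Markov's inequality and \eqref{holder}, if $C$ is large.

The scale $\sqrt{2M/n}$ is $(1+\op(1))K^2$, and $|L'\setminus A|=o(n)$. Thus \eqref{conc} and \eqref{g} give
\[
\frac1n\sum_{i\in L'}e^{-sX_i/\sqrt{2M/n}}=\frac1n\sum_{i\in A}e^{-s\sqrt n\,b_i}+\op(1)=g(s)+\op(1).
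\]
By Lemma~\ref{LJ}(b), $J(\hat p)\to J_0(g)$ in probability. Now use Lemma~\ref{Ltransfer}.
\end{proof}

It remains to show that $f(V)=f(L')+\op(n)$. The reason is that almost every vertex of $U$ is blocked by another vertex of $U$. Let
\[
A'=\{j\in A:X_j\le K^4\},\qquad B=L'\setminus A'.
\]
By \eqref{conc}, $\sum_{j\in A}X_j=O(K^3n)$ w.h.p., so $|B|=\op(n)$.

\begin{lemma}\label{Lgood}
For fixed $\eps>0$, all but $\op(n)$ vertices $u\in U$ satisfy
\begin{equation}\label{good}
1+d(u,A')\le\eps\,d(u,B).
\end{equation}
\end{lemma}

\begin{proof}
The numbers $t'b_k$ with $k\in A$ and $t'b_k\ge K$ have sum asymptotic to $K^3n$. So, for one such $k$, the expectation of $|X_k-t'b_k|$ on the event \eqref{conc} is $o(t'b_k)$. For this $k$, $X_k\to\infty$ in probability.

Let $u\in U$. Condition on all edges that avoid $u$ and $k$, on whether $uk$ is an edge, and on $d(v,\{u,k\})$ for every other vertex $v$. The vertices adjacent to exactly one of $u,k$ are then divided uniformly between them in prescribed numbers, and $u$ receives at least as many as $k$. So $d(u,L')$ stochastically dominates $X_k$, and tends to infinity in probability, uniformly in $u$.

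It now suffices to show that $\sum_{u\in U}d(u,A')/d(u,L')=\op(n)$, where $0/0=0$. Fix $u$. Choose $j\in N(u)\cap A'$, and an oriented edge $kl$ of $G[L']$ with $k\notin N(u)$ and $l\notin N[j]$. Replace $uj,kl$ by $uk,jl$. This preserves $M$ and $d(u,L')$. When $M>0$, the number of choices is at least $2M\,d(u,A')(1-\delta_u)$, where
\[
\delta_u=\frac1{2M}\Bigl(\sum_{k\in N(u)\cap L'}X_k+(K^4+1)d_{h+1}\Bigr).
\]
The number of switchings leading to a given graph is at most $d(u,L')\sum_{j\in A}X_j$. Counting them with weight $1/(2M\,d(u,L'))$ gives
\[
\E\Bigl[\frac{d(u,A')}{d(u,L')}(1-\delta_u)_+;\,M>0\Bigr]
\le\E\Bigl[\frac{\sum_{j\in A}X_j}{2M};\,M>0\Bigr]=o(1).
\]
Finally, $\sum_u\delta_u\le d_{h+1}\bigl(1+n(K^4+1)/(2M)\bigr)=\op(n)$, by Lemma~\ref{Lsmall} and \eqref{h}.
\end{proof}

\begin{lemma}\label{Ldom}
W.h.p., for all $B_0\subseteq L'$ and all disjoint $Q,W\subseteq U$ with $|W|=|B_0|$,
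\[
e(Q,B_0)\le9e(Q,W)+20n.
\]
\end{lemma}

\begin{proof}
Fix the three sets and a bijection $k\mapsto k'$ from $B_0$ to $W$. Condition on $e(Q,B_0\cup W)=s$; we may assume $s\ge20n$. Put $Y=e(Q,B_0)$. Let $\alpha_k$ and $\beta_k$ be the sizes of $N(k)\setminus N[k']$ and $N(k')\setminus N[k]$, and let $\alpha_k^0,\beta_k^0$ be the sizes of their intersections with $Q$. Since $d_k\le d_{k'}$, we have $\alpha_k\le\beta_k$.

Choose $k$, a vertex $u\in Q$ in the first of these sets, and a vertex $v\notin Q$ in the second. Replace $uk,vk'$ by $uk',vk$. This preserves $s$ and $\beta_k$, and lowers $Y$ by one. Give the switching weight $1/\beta_k$. The weight leaving a graph with $Y=j$ is
\[
\sum_{k:\beta_k>0}\alpha_k^0\bigl(1-\beta_k^0/\beta_k\bigr)\ge\sum_k(\alpha_k^0-\beta_k^0)=2j-s.
\]
The weight entering a graph with $Y=j-1$ is at most $\sum_k\beta_k^0\le s-j+1$. Hence $\Pr(Y=j)\le\frac12\Pr(Y=j-1)$ for $j\ge0.8s$, and
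\[
\Pr(Y\ge0.9s)\le2\cdot2^{-s/10}\le2\cdot4^{-n}.
\]
There are at most $3^n$ choices of the sets.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{Tmain}]
Fix $\eps>0$. W.h.p., $|B|\le\eps n$, the inequality \eqref{good} fails for at most $\eps n$ vertices, and the conclusion of Lemma~\ref{Ldom} holds. Fix such a graph. If $|U|\le|B|$, then $|f(V)-f(L')|\le\eps n$ by Lemma~\ref{Ldel}.

Otherwise, run the process on $G[A'\cup U]$. Let $W$ consist of the $|B|$ vertices of $U$ that stay empty longest, with ties broken arbitrarily. Let $Q$ be the set of $u\in U\setminus W$ that satisfy \eqref{good} and have $d(u,W)<d(u,B)/18$. Lemma~\ref{Ldom} gives $e(Q,B)\le\frac12e(Q,B)+20n$. Each $u\in Q$ has $d(u,B)\ge1/\eps$, so $|Q|\le40\eps n$.

Thus all but at most $42\eps n$ vertices $u\in U$ lie outside $W$ and satisfy $1+d(u,A')\le18\eps\,d(u,W)$. All of $W$ is empty as long as such a $u$ is empty, so the integral for $u$ in Lemma~\ref{Ldel} is at most $18\eps\zeta_u$. For each remaining $u$ it is at most $\zeta_u$. Since $\E\zeta_u^2=2$, the Cauchy--Schwarz inequality gives
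\[
|f(A'\cup U)-f(A')|\le\bigl(18\eps+\sqrt{84\eps}\bigr)n.
\]
Restoring $B$ changes each of the two terms by at most $\eps n$. As $\eps$ is arbitrary, $f(V)=f(L')+\op(n)$. Lemmas \ref{Lbeta} and~\ref{Lsmall} now give \eqref{goal}.
\end{proof}

The proof shows that, when $t^2/n\to\infty$, the limit can be read directly from the $\beta$-model: \eqref{g} implies $S_\infty/n\to J_0(g)$ in probability.

\begin{example}\label{Elarge}
Fix $c>0$. Let half of the vertices have degree $D$, and the other half a common degree asymptotic to $D^2/c$, where $D\to\infty$ and $D^2=o(n)$. The hubs meet $o(m)$ edges and $m/n\to\infty$, so Lemma~\ref{LM} forces $t^2/n\to\infty$. The weights $b_v$ are constant on each half, and so tend to $0$. Then \eqref{beta} gives $b_v\sim d_v/\sqrt{2m}$. Hence $g(s)=\frac12e^{-s\sqrt{2c}}$, and
\[
\frac{S_\infty}n\to\int_0^1\frac{du}{2(1+cu)}=\frac{\log(1+c)}{2c}\quad\text{in probability}.
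\]
\end{example}

\end{document}
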